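\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\quad}
\numberwithin{equation}{section}

\title{Quasi-Optimal Splitting-Particle Methods\\ for Structured Population Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The error bound for the splitting-particle method of Carrillo, Gwiazda and Ulikowska grows with the number of measure reconstructions. We give a deterministic reconstruction for which errors do not accumulate. The numerical solution has at most $5M$ particles, and the scheme stores $O(M)$ numbers. Its error in the flat metric is at most a constant times the sum of the time discretization error and the error of the best approximation of the exact solution by $M$ Dirac masses. This holds in every dimension, with no relation between $M$ and the time step, and with no assumption on the support or the regularity of the solution. On the half-line, under a moment condition, we obtain the optimal order $(\Delta t)^\alpha+1/M$ at a cost that is optimal up to a logarithm. Examples show that none of the three original reconstructions attains this order uniformly in the time step.
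\end{abstract}

\section{Introduction}

A structured population model describes how individuals are distributed with respect to age, size or trait, and how this distribution changes through growth, death and reproduction. Populations are often observed in cohorts, and selection may concentrate them on a few traits. It is therefore natural to take a measure as the unknown. We consider the equation
\begin{equation}\label{eq}
\partial_t\mu+\operatorname{div}\big(b(t,\mu)\mu\big)+c(t,\mu)\mu
=\mathcal B(t,\mu):=\int\eta(t,\mu)(y)\dd\mu(y),\qquad \mu(0)=\mu_o,
\end{equation}
for $t\in[0,T]$, on $\R^+$ or on $\R^d$. Here $b$ is the speed at which an individual changes its state, $c$ is a death rate, and the nonnegative measure $\eta(t,\mu)(y)$ gives the offspring of an individual in the state $y$. The main example is
\begin{equation}\label{kernel}
\eta(t,\mu)(y)=\sum_{p=1}^r\beta_p(t,\mu)(y)\,\delta_{\bar x_p(y)} .
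\end{equation}

Particle methods for \eqref{eq} go back to the Escalator Boxcar Train \cite{dR}, designed for a single state at birth and analysed in \cite{BCS,GJMU}. Carrillo, Gwiazda and Ulikowska \cite{CGU} treated the kernels \eqref{kernel} on $\R^+$ by operator splitting. In their scheme every particle creates $r$ new ones in each step, so the numerical solution must be reconstructed from time to time with $\bar M$ particles. For coefficients that are $\alpha$-H\"older in time, their main result \cite[Theorem 3.2]{CGU} bounds the error after $j$ reconstructions by
\begin{equation}\label{old}
C\big(\Delta t+(\Delta t)^\alpha+E_I+j\,E_R(\bar M)\big).
\end{equation}
Here $E_I$ is the initial error, and $E_R(\bar M)$ is of order $1/\bar M$ for supports of bounded length.

The factor $j$ is expensive. In a cell division model with a reconstruction every $n$ steps, one carries up to $2^n\bar M$ particles, and $j=T/(n\Delta t)$. Even for $\alpha=1$, the bound \eqref{old} then guarantees accuracy $\delta$ only with at least of order $\delta^{-2}$ particles. Gwiazda, Orli\'nski and Ulikowska \cite{GOU} avoid reconstructions by placing the offspring on a fixed grid. Lindow, D\"ull, Gwiazda, Miasojedow and Marciniak-Czochra \cite{LDGMM} extend this approach to Polish spaces. In both works the error is of first order in the mesh size, but each time step adds a full grid of particles. On an interval the count is again of order $\delta^{-2}$, whereas $O(\delta^{-1})$ particles suffice to represent the solution.

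The natural benchmark is the distance $e_M(\mu(t))$, in the flat metric $\rho_F$, from the exact solution to the sums of $M$ Dirac masses. No method with $M$ particles can do better. In this work we keep the splitting of \cite{CGU}, change the reconstruction, and prove the C\'ea-type estimate
\[
\rho_F\big(\mu_k,\mu(t_k)\big)\le C\big((\Delta t)^\alpha+E_I+e_M(\mu(t_k))\big)
\]
for a numerical solution $\mu_k$ with at most $5M$ particles. In the situation above, accuracy $\delta$ now takes $O(\delta^{-1})$ particles and $O(\delta^{-2}\log\delta^{-1})$ operations, in place of $\delta^{-2}$ and $\delta^{-3}$. The constant $C$ is large and grows exponentially with $d$. We have not tried to optimize it, and we do not treat general Polish spaces.

The reconstruction uses several ideas from the clustering of data streams. Opening a centre at a price is due to Meyerson \cite{Me}, and merging old centres into new ones according to a radius is due to Fotakis \cite{F1,F2}. Our counters are a geometric version of those of Misra and Gries \cite{MG}, analysed in the spirit of \cite{BICS}. Working in stages with an increasing threshold follows \cite{COP,La}, and our thinning procedure is that of Lang \cite{La}. The algorithms of \cite{COP,La} are randomized and, for arbitrary input order, lose logarithmic factors in memory. The additional work here is to control the displacement of mass deterministically, with memory $O(M)$, while the points move and their masses change.

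Section \ref{sec2} describes the scheme. Section \ref{sec3} contains the error estimate, its proof, and the resulting order and cost. Section \ref{sec4} gives examples that show the limits of the earlier reconstructions and the sharpness of our bounds.

\section{Particle Method}\label{sec2}

\subsection{General Description}

We work on $\R^d$; the half-line is included in Subsection \ref{ass}. Let $L\ge1$ be the bound on the coefficients in \eqref{A} below. Let $\Delta t=T/N$ satisfy $2L\Delta t\le1$, and put $t_k=k\Delta t$. Suppose that $\mu_k$ is a finite sum of Dirac masses, called \emph{cohorts}. A time step has three parts.

First, the cohorts are transported:
\[
\Phi_k(x)=x+\Delta t\,b(t_k,\mu_k)(x),\qquad \mu_k^1=\Phi_{k\#}\mu_k .
\]
Second, their masses are multiplied by $g_k$, and the offspring $\sigma_{k+1}$ is generated:
\[
g_k(x)=1-\Delta t\,c(t_k,\mu^1_k)(x),\qquad \sigma_{k+1}=\Delta t\,\mathcal B(t_k,\mu_k^1).
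\]
For the kernels \eqref{kernel}, $\sigma_{k+1}$ is a finite sum of Dirac masses. For other kernels, we let $\sigma_{k+1}$ be any such nonnegative sum within flat distance $(\Delta t)^2$ of $\Delta t\,\mathcal B(t_k,\mu_k^1)$. Third, the Dirac masses of $\sigma_{k+1}$ are \emph{inserted} into $g_k\mu_k^1$, one at a time and in any order, by one of the rules in Subsection \ref{rec}. They need not be stored simultaneously. The result is $\mu_{k+1}$.

To start, we choose a finite nonnegative sum of Dirac masses $\sigma_0$ whose total mass does not exceed that of $\mu_o$. We put $E_I=\rho_F(\sigma_0,\mu_o)$, and obtain $\mu_0$ by inserting $\sigma_0$ into the zero measure.

Finally, we group the steps into \emph{windows} of $N_0=\lfloor 1/(2L\Delta t)\rfloor$ steps. In each new window the scheme starts afresh, with the last computed measure in the role of $\sigma_0$. There are at most $4LT+1$ windows. Since $(1-L\Delta t)^{N_0}\ge1/2$ and $(1+L\Delta t)^{N_0}\le2$, we have the following property:
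\begin{equation}\label{two}
\begin{gathered}
\text{between any two time levels of a window, the maps $\Phi_k$ change distances,}\\
\text{and the factors $g_k$ change masses, by a factor in $[1/2,2]$.}
\end{gathered}
\end{equation}

\subsection{Distances between measures}

The flat norm of a finite signed measure and the flat metric are
\[
\|\nu\|=\sup\Big\{\int\varphi\dd\nu:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\Big\},
\qquad \rho_F(\mu,\nu)=\|\mu-\nu\| .
\]
For a finite nonnegative measure $\mu$ and an integer $M\ge1$, define
\[
e_M(\mu)=\inf\big\{\rho_F(\mu,\sigma):\ \sigma\ge0\text{ is a sum of at most $M$ Dirac masses}\big\}.
\]
Clearly $|e_M(\mu)-e_M(\nu)|\le\rho_F(\mu,\nu)$. The next lemma identifies $e_M$ as a quantization error in the sense of \cite{GL}.

\begin{lemma}\label{quant}
Let $\psi_S=\min\{1,\dist(\cdot,S)\}$. Then $e_M(\mu)=\inf_S\int\psi_S\dd\mu$, where $S$ runs over the nonempty sets of at most $M$ points.
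\end{lemma}

\begin{proof}
If $\sigma$ is concentrated on $S$, the test function $\psi_S$ gives $\rho_F(\mu,\sigma)\ge\int\psi_S\dd\mu$. Equality holds if $\sigma$ is obtained by moving the mass within distance $1$ of $S$ to a nearest point of $S$ and discarding the rest.
\end{proof}

\subsection{Measure Reconstruction}\label{rec}

We give two rules for inserting a Dirac mass $w\delta_y$ with $w>0$. Both conserve mass. The first is elementary and suffices on a bounded domain, if one does not ask the scheme to adapt to the solution. The second gives the main result.

\medskip\noindent\textbf{A) Fixed-radius reconstruction:}
Fix $\Delta x>0$. If some cohort lies within distance $\Delta x$ of $y$, add $w$ to the mass of one such cohort. Otherwise create a cohort of mass $w$ at $y$.

\medskip\noindent\textbf{B) Adaptive reconstruction:}
Fix $M\ge1$ and put $\eps=2^{-9}$ and $q=13^d$. A \emph{scale} is one of the numbers $1,\frac12,\frac14,\dots$ We store the following data:
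\begin{itemize}
\item \emph{Active cohorts}, each with a position $x_i$, a mass $m_i$ and a radius $R_i>0$.
\item \emph{Retired cohorts}, each with a position and a mass. They move, grow and reproduce like the active ones, but do not receive inserted mass.
\item \emph{Markers}, each with a position $z$, a scale $H$ and a score $a$. They carry no mass, and record where a new cohort may be needed.
\end{itemize}
All positions are transported by $\Phi_k$. Transport does not change radii, scales or scores.

The computation is divided into \emph{stages}, each with a threshold $\lambda>0$. A stage begins with no markers and with one active cohort, at the origin, of mass $0$ and radius $1$. The first stage of a window has $\lambda=\Delta t/M$ and no retired cohorts. The active cohorts define the $1$-Lipschitz function
\[
h(y)=\min\Big\{1,\ \min_i\big(|y-x_i|+R_i\big)\Big\}.
\]
To insert $w\delta_y$, perform the following operations in order.
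\begin{enumerate}
\item[(R1)] Let $H$ be the smallest scale with $H\ge\min\{h(y),\lambda/w\}$. Choose a marker of scale $H$ with $|z-y|\le\eps H$. If there is none, create one at $y$ with score $0$. Add $wH$ to its score.
\item[(R2)] If this score is less than $\lambda$, add $w$ to the mass of an active cohort minimizing $|y-x_i|+R_i$. Otherwise delete the marker and \emph{found} an active cohort at $y$, with mass $w$ and radius $H/16$. In that case, every older active cohort with $|y-x_i|+H/16\le R_i$ is merged into the new one: it hands over its mass and is deleted.
\item[(R3)] If there are $14qM$ markers, delete every marker $(z,H,a)$ with $h(z)\le H/8$. If at least $7qM$ markers remain, subtract the $7qM$-th largest score from all scores, and delete the markers whose score is no longer positive.
\item[(R4)] If there are $2M+1$ active cohorts, the stage is \emph{completed}. Delete all markers and retire all active cohorts. Thin the whole family of retired cohorts as described next, at cost $\Gamma$. Begin a new stage with threshold $\max\{\lambda,\Gamma/M\}$.
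\end{enumerate}

To \emph{thin} $n>M$ cohorts $(x_i,m_i)$, put
\[
\ell_i=\min\Big\{1,\ \min_{i'\ne i}|x_i-x_{i'}|\Big\},\qquad \gamma_i=m_i\ell_i .
\]
Link each cohort to its nearest neighbour, breaking ties by the smallest index. The links form a forest, which we colour properly with two colours. Among the $n-M$ cohorts with the smallest $\gamma_i$, select those of the more frequent colour, and merge each into its nearest neighbour. That neighbour has the other colour, so it stays in place. The cost $\Gamma$ is the sum of $\gamma_i$ over the selected cohorts. The following lemma is \cite[Theorem 3]{La} for the truncated distance.

\begin{lemma}\label{thin}
Thinning leaves at most $(n+M)/2$ cohorts, and $\Gamma\le2\sum_im_i\psi_S(x_i)$ for every nonempty set $S$ of at most $M$ points.
\end{lemma}

\begin{proof}
At least $(n-M)/2$ cohorts are selected. The open balls $B(x_i,\ell_i/2)$ are disjoint, so at least $n-M$ of them miss $S$. For these, $\gamma_i\le2m_i\psi_S(x_i)$. The sum of the $n-M$ smallest $\gamma_i$ therefore satisfies the stated bound.
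\end{proof}

By induction, (R4) thins at most $5M+1$ cohorts to at most $3M$. Hence, after every insertion, there are at most $5M$ cohorts and fewer than $14qM$ markers.

\section{Convergence Results}\label{sec3}

\subsection{Assumptions and properties of solutions}\label{ass}

We assume that $\mu_o$ is finite and nonnegative, that $\eta\ge0$, and that for some $\alpha\in(0,1]$ each $f\in\{b,c,\eta\}$ satisfies
\begin{equation}\label{A}
\|f(t,\mu)(x)\|\le L,\qquad
\|f(t,\mu)(x)-f(s,\nu)(y)\|\le L\big(|t-s|^\alpha+\rho_F(\mu,\nu)+|x-y|\big).
\end{equation}
The norm is Euclidean for $b$ and $c$, and flat for $\eta$.

This covers the setting of \cite{CGU}. There the state space is $\R^+$, the functions $b$, $c$ and $\beta_p\ge0$ satisfy bounds of the form \eqref{A}, the maps $\bar x_p:\R^+\to\R^+$ are Lipschitz, and $b(t,\mu)(0)\ge0$. Extend the coefficients to $\R$ as $f(t,P_\#\mu)(Px)$, where $Px=\max\{x,0\}$. Then \eqref{A} holds for a suitable $L$, and both the exact and the numerical solution stay in $\R^+$.

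Let $X_{s,t}$ be the flow of the field $b(t,\mu(t))$, and put
\[
G_{s,t}(x)=\exp\Big(-\int_s^tc(\tau,\mu(\tau))(X_{s,\tau}x)\dd\tau\Big).
\]
A solution of \eqref{eq} is a $\rho_F$-continuous curve of nonnegative measures with $\mu(0)=\mu_o$ such that, for $s\le t$,
\begin{equation}\label{duh}
\mu(t)=X_{s,t\#}\big(G_{s,t}\,\mu(s)\big)+\int_s^tX_{\tau,t\#}\big(G_{\tau,t}\,\mathcal B(\tau,\mu(\tau))\big)\dd\tau .
\end{equation}
For existence, uniqueness and the equivalence with the weak formulation, see \cite{CCGU} and \cite[Chapter 3]{DGMS}. We shall use only \eqref{duh}.

\begin{lemma}\label{sol}
The mass of $\mu(t)$ is at most $e^{2LT}\mu_o(\R^d)$, the curve $\mu$ is Lipschitz in $\rho_F$, and
\[
e_M(\mu(s))\le e^{2LT}e_M(\mu(t))\qquad\text{for }s\le t .
\]
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{duh}, Gronwall's inequality and the bounds $|b|,|c|,\|\eta\|\le L$. For the third, \eqref{duh} gives $\mu(t)\ge e^{-LT}X_{s,t\#}\mu(s)$. The map $X_{s,t}$ is a bijection whose inverse is $e^{LT}$-Lipschitz. Hence $\psi_S\circ X_{s,t}\ge e^{-LT}\psi_{S'}$, where $S'=X_{s,t}^{-1}(S)$. Now apply Lemma \ref{quant}.
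\end{proof}

\subsection{Error estimates in $\rho_F$}

\begin{theorem}\label{main}
Assume \eqref{A}, and let $\mu$ solve \eqref{eq}. Let $M\ge1$ and $2L\Delta t\le1$, and compute $\mu_k$ with the adaptive reconstruction. Then $\mu_k$ consists of at most $5M$ Dirac masses, at most $14\cdot13^dM$ markers are stored, and
\begin{equation}\label{cea}
\rho_F\big(\mu_k,\mu(t_k)\big)\le C\big((\Delta t)^\alpha+E_I+e_M(\mu(t_k))\big),\qquad k=0,\dots,N .
\end{equation}
The constant $C$ depends only on $d$, $L$, $T$ and $\mu_o(\R^d)$.
\end{theorem}

\begin{remark}\rm
By Lemmas \ref{quant} and \ref{sol}, we can choose $\sigma_0$ with $M$ Dirac masses so that $E_I$ is absorbed by the other two terms in \eqref{cea}. The left side of \eqref{cea} is at least $e_{5M}(\mu(t_k))$. If only $M$ particles are wanted in the output, replace $\mu_k$ by a sum of $M$ Dirac masses within $e_M(\mu_k)+\Delta t$ of it. Its error is at least $e_M(\mu(t_k))$. It still satisfies \eqref{cea}, because $e_M$ is $1$-Lipschitz.
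\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
The counts were obtained in Subsection \ref{rec}. Insertions conserve mass, so
\[
\mu_{k+1}(\R^d)\le(1+2L\Delta t)\,\mu_k(\R^d)+(\Delta t)^2,
\]
and the numerical masses are uniformly bounded. We first work in the first window.

\step{Step 1: The auxiliary scheme.}
With the $\Phi_k$, $g_k$ and $\sigma_k$ produced by the actual computation, define
\begin{equation}\label{aux}
\nu_0=\sigma_0,\qquad \nu_{k+1}=g_k\,\Phi_{k\#}\nu_k+\sigma_{k+1}.
\end{equation}
Thus $\nu_k$ keeps every inserted Dirac mass as a separate particle. Put
\[
E_k=\rho_F(\mu_k,\mu(t_k)),\qquad F_k=\rho_F(\nu_k,\mu(t_k)).
\]

\step{Step 2: Error of the reconstruction.}
Proposition \ref{key} below gives $\rho_F(\mu_k,\nu_k)\le C(e_M(\nu_k)+\Delta t)$. Since $e_M(\nu_k)\le e_M(\mu(t_k))+F_k$, we obtain
\begin{equation}\label{EF}
E_k\le C\big(F_k+e_M(\mu(t_k))+\Delta t\big).
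\end{equation}

\step{Step 3: Error of splitting.}
Let $\omega_k=(\Delta t)^\alpha+E_k$ and $\tau\in[t_k,t_{k+1}]$. By Lemma \ref{sol}, both $\mu_k$ and $\mu_k^1$ are within $C(\Delta t+E_k)$ of $\mu(\tau)$. A characteristic moves by at most $L\Delta t$ in one step. Hence \eqref{A} gives, uniformly on $\R^d$,
\[
|X_{t_k,t_{k+1}}-\Phi_k|+|G_{t_k,t_{k+1}}-g_k\circ\Phi_k|\le C\Delta t\,\omega_k .
\]
Take $s=t_k$ and $t=t_{k+1}$ in \eqref{duh}. The integrand is within $C\Delta t$ of $\mathcal B(\tau,\mu(\tau))$ in the flat norm. For an admissible test function $\varphi$, the map $y\mapsto\int\varphi\dd[\eta(\tau,\mu(\tau))(y)]$ is bounded by $L$ and is $L$-Lipschitz. Together with \eqref{A}, this gives $\|\mathcal B(\tau,\mu(\tau))-\mathcal B(t_k,\mu_k^1)\|\le C\omega_k$. Consequently,
\[
\big\|\mu(t_{k+1})-g_k\,\Phi_{k\#}\mu(t_k)-\sigma_{k+1}\big\|\le C\Delta t\,\omega_k .
\]
The supremum norm and the Lipschitz constant of $(g_k\varphi)\circ\Phi_k$ are at most $1+C\Delta t$. Comparing with \eqref{aux}, we find
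\begin{equation}\label{F}
F_{k+1}\le(1+C\Delta t)F_k+C\Delta t\big((\Delta t)^\alpha+E_k\big).
\end{equation}

\step{Step 4: Adding the errors.}
Insert \eqref{EF} into \eqref{F}. Since $F_0=E_I$, the discrete Gronwall inequality yields
\[
F_k\le C\Big(E_I+(\Delta t)^\alpha+\max_{l\le k}e_M(\mu(t_l))\Big).
\]
Lemma \ref{sol} and \eqref{EF} now give \eqref{cea} in the first window. In a later window the same argument applies, with the error at the end of the previous window in place of $E_I$. There are at most $4LT+1$ windows, so induction and Lemma \ref{sol} complete the proof.
\end{proof}

\subsection{Error of the adaptive reconstruction}

The following estimate bounds the effect of all the reconstructions in a window by a single best approximation error.

\begin{proposition}\label{key}
Let $\nu_k$ be given by \eqref{aux}. For $k\le N_0$,
\[
\rho_F(\mu_k,\nu_k)\le C\big(e_M(\nu_k)+\Delta t\big),
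\]
where $C$ depends only on $d$.
\end{proposition}

\begin{proof}
Fix $k$ and a nonempty set $S$ of at most $M$ points. We follow the computation up to the moment when $\mu_k$ is obtained.

The maps $\Phi_l$ are bijections, so a point at any time level lies on exactly one discrete trajectory. We identify cohorts and markers with their trajectories, which we continue after deletion. We regard $S$ as a set of trajectories, through their positions at level $k$. We write $|y-z|$ for the distance at the level under discussion, and $|y-z|_*$ for the distance at level $k$. By \eqref{two}, distances at any two levels differ by a factor of at most $2$. Put
\[
d_*(y,z)=\min\{1,|y-z|_*\},\qquad \psi(y)=\min_{s\in S}d_*(y,s).
\]

Call the Dirac masses of $\sigma_0,\dots,\sigma_k$ \emph{newborns}. A newborn $u$ has a trajectory $y_u$, a weight $w_u$ at insertion, and the scale $H_u$ chosen in (R1). Let $x(u)$ be the cohort that currently contains its mass. Define
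\[
\Psi=\sum_uw_u\psi(y_u),\qquad D=\sum_{u\text{ already inserted}}w_u\,d_*(y_u,x(u)).
\]
By \eqref{two}, $\Psi\le2\int\psi_S\dd\nu_k$. The main task is to show that $D\le C(\Psi+\Delta t)$ at all times.

Steps 1--5 concern a single stage, up to a given moment before its cohorts are retired. In these steps, all cohorts are active and all newborns belong to this stage. Let $\lambda$ be the threshold, and let $\Psi'$ and $D'$ be the corresponding parts of $\Psi$ and $D$. Let $\tau$ be the sum of the numbers subtracted in (R3).

\step{Step 1: Nested balls.}
Suppose that $|y-x_i|+R_i\le\varrho$ at some moment, and that cohort $i$ later becomes part of cohort $i'$, possibly with $i'=i$. A merger of $i_1$ into $i_2$ takes place at a distance of at most $R_{i_1}-R_{i_2}$. Summing along the chain of mergers, we get at every time level
\begin{equation}\label{nest}
|y-x_{i'}|+R_{i'}\le2(\varrho-R_i)+2(R_i-R_{i'})+R_{i'}\le2\varrho .
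\end{equation}
In particular,
\begin{equation}\label{mono}
\text{if $h(y)\le\varrho$ at some moment, then $h(y)\le2\varrho$ at all later moments.}
\end{equation}
For $\varrho\ge1$ this is trivial, and for $\varrho<1$ it follows from \eqref{nest}.

By the minimality of $H_u$, when $u$ is inserted we have
\begin{equation}\label{scale}
h(y_u)>H_u/2,\qquad w_uH_u<2\lambda .
\end{equation}
If $u$ does not found a cohort, then $w_uH_u<\lambda$, and (R1) gives $h(y_u)\le H_u$. So in either case of (R2), if $H_u<1$, the newborn enters a cohort with $|y_u-x_i|+R_i\le H_u$. By \eqref{nest} when $H_u<1$, and trivially when $H_u=1$, we have from then on
\begin{equation}\label{host}
d_*(y_u,x(u))\le2H_u .
\end{equation}

\step{Step 2: The number of cohorts.}
We claim that
\begin{equation}\label{count}
M\lambda\le2^7\Psi'\qquad\text{if there are $2M+1$ active cohorts.}
\end{equation}
Take two active cohorts, with $i$ younger than $i'$. Let $\ell$ be their distance when $i$ was founded. By \eqref{scale}, $R_i<(\ell+R_{i'})/8$. Since $i'$ was not merged into $i$, we also have $R_{i'}<\ell+R_i$. Hence $R_i<2\ell/7$ and $R_{i'}<9\ell/7$, so
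\[
R_i+R_{i'}<2\ell\le4|x_i-x_{i'}|_* .
\]
The $|\cdot|_*$-balls with centres $x_i$ and radii $R_i/4$ are therefore disjoint. At least $M$ of them miss $S$ and belong to cohorts other than the initial one.

Such a cohort was founded when a marker of scale $H=16R_i$ reached the score $\lambda$. The newborns that contributed to this marker have total weight at least $\lambda/H$. Each of them, including the founder, is within $|\cdot|_*$-distance $2\eps H$ of the marker. So each is within $4\eps H=R_i/8$ of $x_i$, and satisfies $\psi\ge R_i/8=2^{-7}H$. Together they contribute at least $2^{-7}\lambda$ to $\Psi'$. Different cohorts come from different markers, and \eqref{count} follows.

\step{Step 3: The subtracted scores.}
Two coexisting markers of scale $H$ were more than $\eps H$ apart when the younger was created. Their $|\cdot|_*$-distance thus exceeds $\eps H/2$. Comparing volumes, we see that
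\begin{equation}\label{pack}
\text{a $|\cdot|_*$-ball of radius $3\eps H$ contains at most $q$ coexisting markers of scale $H$.}
\end{equation}
Call a marker $(z,H,a)$ \emph{near} if $|z-s|_*\le3\eps H$ for some $s\in S$, and \emph{far} otherwise. This property does not change with time.

Consider the moment of a subtraction in (R3). Every marker present satisfies $h(z)>H/8$. It was created by a newborn that founded no cohort, so $h(z)\le2H$ by Step 1. If the marker is near $s$, then $|h(s)-h(z)|\le6\eps H$, whence
\[
H/16<h(s)<4H .
\]
For each $s$ this leaves at most six scales $H$. By \eqref{pack}, at most $6qM$ markers are near. At least $7qM$ markers have a score not less than the subtracted number, so at least $qM$ far markers lose that whole amount.

It follows that $qM\tau$ is at most the total score ever given to far markers. A newborn $u$ that contributes to a far marker has $\psi(y_u)\ge\eps H_u$, so its contribution is at most $w_u\psi(y_u)/\eps$. Therefore
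\begin{equation}\label{tau}
qM\tau\le\Psi'/\eps .
\end{equation}

\step{Step 4: The mass inserted at one place and one scale.}
For a trajectory $\xi$ and a scale $H$, let $U(\xi,H)$ be the set of newborns with $H_u=H$ and $|y_u-\xi|_*\le\eps H$. We claim that
\begin{equation}\label{local}
H\sum_{u\in U(\xi,H)}w_u\le q(\lambda+\tau)+2\lambda .
\end{equation}
All these newborns contribute to the family $Z$ of markers of scale $H$ with $|z-\xi|_*\le3\eps H$.

Suppose that a marker $z\in Z$ is deleted in (R2), or in the first part of (R3). Immediately afterwards $h(z)\le H/8$; in the case of (R2) this holds because $\eps+1/16\le1/8$. By \eqref{mono}, at all later moments every $y$ with $|y-\xi|_*\le\eps H$ satisfies
\[
h(y)\le H/4+8\eps H<H/2 .
\]
By \eqref{scale}, no later newborn can belong to $U(\xi,H)$.

Thus, until the last element of $U(\xi,H)$ is inserted, the markers of $Z$ lose score only through subtractions. By \eqref{pack}, they lose at most $q\tau$ in total, and just before that insertion they hold less than $q\lambda$. The last element contributes less than $2\lambda$, by \eqref{scale}. This proves \eqref{local}.

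\step{Step 5: The displacement in one stage.}
Summing \eqref{host} and \eqref{local} directly would cost a factor equal to the number of scales. We avoid this loss by taking into account where the cohorts are now.

Let $V$ be the union of $S$ and the currently active cohorts, so that $\#V\le3M+1$. For each scale $H$, choose a maximal set $S_H\subset S$ with pairwise $d_*$-distances at least $\eps H/2$. For $\xi\in S_H$, put
\[
\ell(\xi,H)=\max\{d_*(\xi,v):\ v\in V,\ d_*(\xi,v)\le3H\}.
\]
We first show that
\begin{equation}\label{tree}
\sum_H\sum_{\xi\in S_H}\frac{\ell(\xi,H)}{H}\le CM .
\end{equation}
Take a minimal spanning tree of $(V,d_*)$, and write $|e|$ for the length of its edge $e=\{e^-,e^+\}$. The path in the tree between two points has no edge longer than their distance, since otherwise an exchange of edges would shorten the tree. Let $\varphi_\xi=\min\{d_*(\xi,\cdot),\eps H/4\}$. Following the path from $\xi$ to a point at which $\ell(\xi,H)$ is attained, we get
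\[
\frac{\eps}{12}\,\ell(\xi,H)\le\min\Big\{\ell(\xi,H),\frac{\eps H}4\Big\}
\le\sum_{|e|\le3H}|\varphi_\xi(e^+)-\varphi_\xi(e^-)| .
\]
Each point is at distance less than $\eps H/4$ from at most one $\xi\in S_H$. So for a given edge, at most two $\xi\in S_H$ give a nonzero term, and each such term is at most $|e|$. Hence
\[
\sum_{\xi\in S_H}\ell(\xi,H)\le\frac{24}{\eps}\sum_{|e|\le3H}|e| .
\]
For each edge, the sum of $|e|/H$ over the scales $H\ge|e|/3$ is at most $6$. There are at most $3M$ edges, and \eqref{tree} follows.

Now consider a newborn $u$, and write $H=H_u$. If $\psi(y_u)>\eps H/2$, then \eqref{host} gives $d_*(y_u,x(u))\le4\psi(y_u)/\eps$. Otherwise, let $s\in S$ be nearest to $y_u$, and choose $\xi\in S_H$ with $d_*(s,\xi)<\eps H/2$. Then $u\in U(\xi,H)$. By \eqref{host}, both $s$ and $x(u)$ are points of $V$ within $d_*$-distance $3H$ of $\xi$. Therefore
\[
d_*(y_u,x(u))\le\psi(y_u)+2\ell(\xi,H).
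\]
Summing over $u$ and using \eqref{local}, \eqref{tree} and \eqref{tau}, we obtain
\begin{equation}\label{stage}
D'\le\frac4\eps\Psi'+CM(\lambda+\tau)\le C(\Psi'+M\lambda).
\end{equation}

\step{Step 6: Adding the stages.}
Number the stages $0,1,\dots$ Let $\lambda_j$ be the threshold of stage $j$, let $\Psi_j$ be its part of $\Psi$, and let $\Gamma_j$ be the cost of the thinning that ends it. The mass of a retired cohort changes host only during a thinning. By \eqref{two}, that thinning increases $D$ by at most $4\Gamma_j$. Also $\Gamma_j\le M\lambda_{j+1}$ by (R4). So \eqref{stage} shows that throughout stage $J$, before the thinning that ends it,
\begin{equation}\label{sum}
D\le C\sum_{j\le J}(\Psi_j+M\lambda_j)+4\sum_{j<J}\Gamma_j\le C\Psi+C\sum_{j\le J}M\lambda_j .
\end{equation}
By \eqref{count}, the sum of $M\lambda_j$ over the completed stages is at most $2^7\Psi$. In particular, $D\le C\Psi$ just before any thinning. Apply Lemma \ref{thin} at that moment, with the current positions of the points of $S$. By \eqref{two},
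\[
\Gamma_j\le8\sum_{u\text{ already inserted}}w_u\,\psi(x(u))\le8(\Psi+D)\le C\Psi .
\]
Hence $M\lambda_{j+1}=\max\{M\lambda_j,\Gamma_j\}\le C\Psi$ for every completed stage $j$. Moreover $M\lambda_0=\Delta t$. This bounds the one term of \eqref{sum} that belongs to an uncompleted stage, and we conclude that
\begin{equation}\label{D}
D\le C(\Psi+\Delta t)\qquad\text{at all times.}
\end{equation}

\step{Step 7: The flat distance.}
Let $D_l$ be the value of $D$ when $\mu_l$ is obtained. In both $\nu_k$ and $\mu_k$, a newborn $u$ has mass $w_u$ times a product of factors $g_l$. These factors are evaluated along $y_u$ in the first case, and along the successive cohorts $x(u)$ in the second. All partial products are at most $2$. By \eqref{A} and \eqref{two}, corresponding factors differ by at most $4L\Delta t\,d_*(y_u,x(u))$. Finally, $\|\delta_x-\delta_y\|\le2\min\{1,|x-y|\}$. Since $kL\Delta t\le1/2$, we get
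\begin{equation}\label{flat}
\rho_F(\mu_k,\nu_k)\le4D_k+8L\Delta t\sum_{l<k}D_l\le8\max_{l\le k}D_l .
\end{equation}
Combine \eqref{flat} with \eqref{D} and the bound $\Psi\le2\int\psi_S\dd\nu_k$. Taking the infimum over $S$ and using Lemma \ref{quant} finishes the proof.
\end{proof}

\subsection{Order of convergence and cost}

We count arithmetic operations, comparisons and roundings at unit cost. The evaluation of the coefficients, which is needed at $O(M)$ points in each step, is not included.

\begin{corollary}\label{rate}
In the setting of \cite{CGU} described in Subsection \ref{ass}, assume that $\int x^\gamma\dd\mu_o<\infty$ for some $\gamma>1$. For $M\ge2$ and a suitable $\sigma_0$ with $M$ Dirac masses, the adaptive scheme satisfies
\[
\max_k\rho_F\big(\mu_k,\mu(t_k)\big)\le C\Big((\Delta t)^\alpha+\frac1M\Big),
\]
with $C$ independent of $\Delta t$ and $M$. It uses $O(M)$ memory and $O(rNM\log M)$ operations.
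\end{corollary}

\begin{proof}
Let $\varphi_A(x)=\min\{1+x,A\}^\gamma$ for $A\ge1$. The maps $X_{s,t}$ and $\bar x_p$ grow at most linearly. So $\varphi_A\circ X_{s,t}\le C\varphi_A$ and $\varphi_A\circ\bar x_p\le C\varphi_A$, uniformly in $A$. Test \eqref{duh} with $\varphi_A$, apply Gronwall's inequality and let $A\to\infty$. This gives $\int(1+x)^\gamma\dd\mu(t)\le C$.

Put $Q(x)=1-(1+x)^{1-\gamma}$ and $s_i=Q^{-1}(i/M)$ for $0\le i<M$. If $s_i$ is the largest of these points not exceeding $x$, then concavity gives $Q'(x)(x-s_i)\le1/M$. For $S=\{s_0,\dots,s_{M-1}\}$ we thus have
\[
\psi_S(x)\le\frac{(1+x)^\gamma}{(\gamma-1)M},\qquad x\ge0 .
\]
Hence $e_M(\mu(t))\le C/M$. The construction in Lemma \ref{quant} gives $\sigma_0$ with $E_I\le C/M$, and Theorem \ref{main} yields the error bound.

For the cost, keep the markers in a balanced search tree ordered by scale and then by position. Keep the active cohorts in a second tree ordered by position, and store in each node the extreme values of $x_i\pm R_i$ over its subtree. The maps $\Phi_k$ are increasing, so both trees can be updated after transport in $O(M)$ operations. It takes $O(\log M)$ operations to evaluate $h$, to find a marker, or to find and remove one cohort to be merged. Each cohort is removed at most once. Rules (R3) and (R4) take $O(M\log M)$ operations, and each is triggered at most once in $M$ consecutive insertions. There are $O(rNM)$ insertions in all.
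\end{proof}

\begin{remark}\label{simple}\rm
For the fixed-radius reconstruction, \eqref{two} gives $d_*(y_u,x(u))\le2\Delta x$. Then \eqref{flat} and the proof of Theorem \ref{main} bound the error by
\[
C\big((\Delta t)^\alpha+E_I+\Delta x\big).
\]
The cohorts stay more than $\Delta x/2$ apart. If they remain in a bounded set, there are $O((\Delta x)^{-d})$ of them. After they are sorted into the cells of a grid of mesh $\Delta x$, an insertion costs $O(1)$. On a bounded interval this gives the order of Corollary \ref{rate} without the logarithm in the cost.
\end{remark}

\section{Examples}\label{sec4}

Throughout this section $d=1$ and $T=1$. The first three examples show that the factor $j$ in \eqref{old} cannot be dropped for any of the three reconstructions of \cite[Subsection 2.3]{CGU}. In each of them the reconstruction is performed at every step.

\subsection{Example 1 (fixed-location reconstruction)}

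This reconstruction divides the convex hull of the support into $\bar M\ge2$ equal cells, and moves the mass of each cell to its midpoint. Take $b=c=0$ and $\eta=0$, and let $\mu_o$ be the Lebesgue measure on $[0,1]$.

When the measure consists of $\bar M$ equally spaced particles, each cell contains exactly one of them. So every reconstruction after the initial one contracts the configuration towards $1/2$ by the factor $1-1/\bar M$. Testing with $\min\{1,|x-1/2|\}$, we find that the error after $j$ such reconstructions is at least
\[
\frac14\Big(1-\Big(1-\frac1{\bar M}\Big)^j\Big)\ge\frac18\min\Big\{1,\frac j{\bar M}\Big\}.
\]
Thus the last term of \eqref{old} is attained.

\subsection{Example 2 (optimal reconstruction)}

Here the measure is replaced by its best approximation with $\bar M$ particles in the $1$-Wasserstein distance. Take $b=c=0$ and $\eta=\delta_0$, and let $\mu_o$ be the Lebesgue measure on $[1,2]$. Then $\mu(t)=\mu_o+(e^t-1)\delta_0$. The initial particles lie at $x_i=1+(i-\frac12)/\bar M$ and have masses $1/\bar M$.

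Let $\Delta t\le1/(6\bar M^2)$. Each step creates a mass $w\le e\Delta t$ at the origin. In an approximation with $\bar M$ particles, two of the $\bar M+1$ Dirac masses must share a nearest particle. If both are old, the cost is at least $\bar M^{-2}$. If they lie at $0$ and $x_i$, the cost is at least $wx_i$, with equality only when that particle is at $x_i$.

Since $wx_1<\bar M^{-2}$, the unique optimum moves the new mass to $x_1$. By induction, the numerical solution never has mass in $[0,1]$. The test function $\max\{0,1-|x|\}$ shows that the error at $t=1$ is at least $e-1$, however large $\bar M$ is. Being optimal at each single step therefore does not even ensure convergence.

\subsection{Example 3 (fixed-equal mass reconstruction)}

This reconstruction cuts the measure into $n=\bar M$ consecutive portions of equal mass, and concentrates each at its barycentre. Keep the coefficients of Example 2 and take $\mu_o=\delta_1$, so that $\mu(t)=\delta_1+(e^t-1)\delta_0$.

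Order the positions as $x_1\ge\dots\ge x_n$, and put $x_{n+1}=0$. If $n\Delta t\le1$, one step replaces $x_i$ by
\[
x_i+\frac{i\,\Delta t}{1+\Delta t}\,(x_{i+1}-x_i).
\]
As $\Delta t\to0$, the positions converge to the solution of $\dot x_i=i(x_{i+1}-x_i)$ with $x_i(0)=1$. This solution is $x_i(t)=\mathbb P(Z_t\ge i)$, where $Z_t$ is binomial with parameters $n$ and $e^{-t}$. Testing with $\psi_{\{0,1\}}$, we see that the limiting error at $t=1$ is at least
\[
\frac en\sum_{i=1}^n\min\{x_i(1),1-x_i(1)\}=\frac en\,\mathbb E\,\big|Z_1-\operatorname{median}(Z_1)\big| .
\]
By the central limit theorem, this is of order $\bar M^{-1/2}$. So no bound of the form $C(\Delta t+1/\bar M)$ holds. For the same problem, Theorem \ref{main} with $M=2$ gives an error $O(\Delta t)$.

\subsection{Example 4 (sharpness of the order and of the cost)}

Take $b=0$ and $\eta=0$, and let $\mu_o$ be the Lebesgue measure on $[0,1]$. For $c=0$ we have $e_M(\mu(t))=1/(4M)$, so the order $1/M$ cannot be improved.

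For $c(t)=\dist(t,\Delta t\,\mathbb Z)^\alpha$, the scheme sees no deaths, while $\int_0^1c\dd t\ge(\Delta t)^\alpha/4$. If $\sigma_0$ has mass $1$, the error in the total mass at $t=1$ is at least $(\Delta t)^\alpha/8$. So the order $(\Delta t)^\alpha$ cannot be improved either.

A classical argument from numerical integration, see \cite{No}, also bounds the cost from below. Consider any deterministic method that uses at most $n$ point values of $c$, possibly chosen adaptively. Let $(\tau_i,y_i)$ be the points it uses when $c=0$. The coefficient
\[
\tilde c(t,x)=\min\Big\{1,\ \min_i\big(|t-\tau_i|^\alpha+|x-y_i|\big)\Big\}
\]
satisfies \eqref{A} with $L=1$, and it produces the same output as $c=0$.

For $\theta=(8n)^{-\alpha/(1+\alpha)}$, the set $\{\tilde c<\theta\}$ has area at most $4n\theta^{1+1/\alpha}=1/2$. The total masses of the two exact solutions at $t=1$ therefore differ by at least
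\[
\frac12\int_0^1\!\!\int_0^1\tilde c\dd t\dd x\ge\frac\theta4 .
\]
For one of the two problems, the error is at least $\theta/8$. Accuracy $\delta$ thus requires at least of order $\delta^{-1-1/\alpha}$ evaluations.

Choose $(\Delta t)^\alpha$ and $1/M$ of order $\delta$, so that $NM$ is of order $\delta^{-1-1/\alpha}$. Then Corollary \ref{rate} matches the lower bound in the number of evaluations, and up to a logarithm in the number of operations. On a bounded interval, Remark \ref{simple} matches it in both.

\end{document}
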